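\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,colonequals,mathrsfs}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Fbar}{{\overline{\F}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\UU}{\mathscr{U}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Linear dependence in linear systems \\ of prime degree on elliptic curves}
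\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a subgroup of prime order $p \ge 5$ of an elliptic curve $E$ in characteristic~$0$. Consider the $p$ functions with divisors $p \cdot P - p \cdot O$ for $P \in C$. We prove that their span has dimension $p-1$ for exactly $(p^2-1)/24$ pairs $(E,C)$, dimension $p-2$ for exactly $(p-3)(p^2-1)/48$ pairs, and dimension $p$ for all other pairs. This was conjectured by Brock, Jordan, Poonen, Scholl, and Wetherell. We also show that if the functions are dependent, then at every place above $p$ the curve $E$ has supersingular reduction and $C$ is its canonical subgroup.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Let $p \ge 5$ be a prime, and let $k$ be an algebraically closed field of characteristic~$0$. A point of $Y_0(p)(k)$ is given by an elliptic curve $E$ over $k$, with identity $O$, and a subgroup $C$ of order $p$. For each $P \in C$, choose a function $s_P$ with divisor $p \cdot P - p \cdot O$. These $p$ functions lie in the $p$-dimensional space $\Gamma(E,\OO(p \cdot O))$. Let $c_{E,C}$ be the codimension of their span, and call $(E,C)$ \defi{exceptional} if $c_{E,C}>0$.

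\begin{question}
How many exceptional pairs are there, and how large can $c_{E,C}$ be?
\end{question}

Brock, Jordan, Poonen, Scholl, and Wetherell proved that the number is finite \cite[Theorem~1.4]{BJPSW}. They also wrote the divisor $\sum c_{E,C}\,(E,C)$ on $Y_0(p)$ as $D_1+2D_2$, where $D_1$ and $D_2$ are effective of degrees at most $(p^2-1)/24$ and $(p-3)(p^2-1)/48$ \cite[Theorem~1.5]{BJPSW}. They conjectured that both bounds are attained and that $D_1+D_2$ is reduced \cite[Conjecture~1.6 and Remark~1.7]{BJPSW}, and they verified this for $p \in \{5,7,13\}$. We know of no other cases in the literature. We prove the conjecture for all $p$.

\begin{theorem}\label{T:main}
For every $(E,C) \in Y_0(p)(k)$, we have $c_{E,C} \le 2$. Moreover,
\begin{align*}
 \#\{(E,C) : c_{E,C}=1\} &= (p^2-1)/24,\\
 \#\{(E,C) : c_{E,C}=2\} &= (p-3)(p^2-1)/48.
\end{align*}
\end{theorem}

The analogous statement in positive characteristic is false in general \cite[\S10]{BJPSW}.

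Our proof locates the exceptional pairs $p$-adically. Normalize the valuation on $\CC_p$ by $v(p)=1$.

\begin{theorem}\label{T:location}
Let $(E,C)$ be an exceptional pair over $\CC_p$. Then $E$ has good supersingular reduction, its Hasse invariant has valuation $(p-1)/(p+1)$, and $C$ is its canonical subgroup.
\end{theorem}

\begin{corollary}\label{C:j}
An elliptic curve $E$ over $k$ has at most one subgroup $C$ of order $p$ for which $(E,C)$ is exceptional. If it has one, then $j(E)$ is algebraic, of degree at least $(p+1)/6$ over $\Q$.
\end{corollary}

In particular, a given $E$ belongs to an exceptional pair for only finitely many $p$.

The problem can also be stated in terms of the series
\begin{equation}\label{E:Theta}
 \Theta_m \colonequals \sum_{\substack{n \in \Z^p \\ n_1+\cdots+n_p=m}} q^{(n_1^2+\cdots+n_p^2-m^2/p)/2}, \qquad q=e^{2\pi i\tau}.
\end{equation}
These are the theta series of the cosets of the root lattice $A_{p-1}$ in its dual. They occur also in the theory of generalized Frobenius partitions; see \cite{BRW,CWY}.

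\begin{corollary}\label{C:theta}
In the upper half plane, the functions $\Theta_0,\Theta_1,\ldots,\Theta_{(p-1)/2}$ have only simple zeros, and no two of them have a common zero.
\end{corollary}

We take two ideas from \cite{BJPSW}: the decomposition into characters of $C$ (Section~\ref{S:characters}), and the upper bound coming from the cusps, which we rederive using theta series (Section~\ref{S:theta}). In Sections \ref{S:circles}--\ref{S:counting} we compute the character components on certain $p$-adic circles. To first order they are given by a truncated exponential series, and this produces enough zeros to attain the upper bound. In Section~\ref{S:common} we use higher order terms to show that two inequivalent components can vanish together only if $j(E)$ is very small at all places above $p$. A short table excludes this for $p<47$, and the product formula excludes it for $p \ge 47$ (Section~\ref{S:product}).

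\section{Notation}\label{S:notation}

Let $R$ be the valuation ring of $\CC_p$, with maximal ideal $\mm$, and let $W \subset R$ be the ring of Witt vectors of $\Fbar_p$. View $\mu_{p-1}$ as a subgroup of $\Z_p^\times$.

For an elliptic curve $E$ over $R$, let $\nu(E) \in [0,1]$ be the valuation, truncated at $1$, of the Hasse invariant of $E$ over $R/pR$. We use the following theorem of Katz and Lubin \cite[Theorem~3.10.7]{Katz}; see also \cite[Theorem~3.3]{Buzzard}. Suppose that $1/(p+1)<\nu(E)<p/(p+1)$. The points of order $p$ whose coordinate in the formal group has valuation $(1-\nu(E))/(p-1)$ form, together with $O$, a subgroup $C$ of order $p$, the \defi{canonical subgroup}. Moreover, $\nu(E/C)=1-\nu(E)$, and the canonical subgroup of $E/C$ is $E[p]/C$.

The number $c_{E,C}$ is unchanged by extensions and automorphisms of $k$. Since there are only finitely many exceptional pairs, they are defined over $\Qbar$. Thus we may pass freely among $k$, $\Qbar$, $\CC$, and $\CC_p$.

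\section{Character components}\label{S:characters}

This section recalls \cite[\S\S3, 5, 6]{BJPSW}. The number $c_{E,C}$ may be computed in any line bundle of degree $p$, using the sections with divisors $p \cdot P$ as $P$ runs over a suitable coset of $C$ \cite[Proposition~1.3]{BJPSW}. Take the bundle $\OO(C)$, and let $s$ be a function with divisor $p\cdot O-C$. Then $c_{E,C}$ is the codimension in $\Gamma(E,\OO(C))$ of the span of the translates of $s$ by $C$.

Let $\phi \colon E \to E'$ be the quotient by $C$, and let $C'$ be the kernel of the dual isogeny. For $Q \in C'$, let $h_Q$ be a function on $E$ with divisor $\phi^*((-Q)-(O))$. By the nondegeneracy of the Weil pairing, the $h_Q$ are eigenvectors for the $p$ different characters of $C$, so they form a basis of $\Gamma(E,\OO(C))$. Write
\[
 s=\sum_{Q \in C'} b_Q h_Q.
\]
Then $c_{E,C}=\#\{Q : b_Q=0\}$.

Choose an invariant differential $dz$ on $E'$. Its formal integral $z$ is a formal parameter at $O$ on both $E'$ and $E$. Scale the $h_Q$ so that $h_O=1$ and $h_Q=z^{-1}+\cdots$ for $Q \ne O$. Then $[-1]^*h_Q=-h_{-Q}$ for $Q \ne O$. The function $s$ is even, since its divisor is symmetric and its order $p-1$ at $O$ is even. Hence $b_{-Q}=-b_Q$ for $Q \ne O$. Define
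\[
 n_{E,C} \colonequals \#\{Q \in C'/\{\pm1\} : b_Q=0\} = \lceil c_{E,C}/2 \rceil .
\]

\section{Theta series}\label{S:theta}

The series $\Theta_m$ lies in $\Z[[q^{1/2p}]]$ and depends only on $\pm m \bmod p$. For $0 \le m<p$, its leading term is $\binom{p}{m}q^{m(p-m)/2p}$.

\begin{lemma}\label{L:Tate}
Let $K$ be $\CC$, or $\CC_\ell$ for a prime $\ell$. Let $E=K^\times/q^\Z$ with $0<|q|<1$, and choose a root $q^{1/2p}$.
\begin{enumerate}[\upshape (a)]
\item If $C=\mu_p$, then $c_{E,C}=\#\{m \in \Z/p\Z : \Theta_m=0\}$.
\item If $C$ is generated by $q^{1/p}$, then $c_{E,C}=\#\{\zeta \in \mu_p : \sum_{m \in \Z/p\Z} \zeta^m\Theta_m=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The analytic functions $f$ on $K^\times$ with $f(qX)=q^{-p/2}X^{-p}f(X)$ are the sections of a line bundle of degree $p$ on $E$. They have a basis consisting of the functions $\theta_m=\sum_{n \equiv m \bmod p} q^{n^2/2p}X^n$. The function $\theta=\sum_n q^{n^2/2}X^n$ has one zero on $E$, and $\theta^p=\sum_m \Theta_m\theta_m$.

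Translation by a generator of $C$ lifts to the operator $f(X) \mapsto f(\zeta X)$ in case~(a), with $\zeta$ a generator of $\mu_p$, and to $f(X) \mapsto q^{1/2p}Xf(q^{1/p}X)$ in case~(b). The first operator sends $\theta_m$ to $\zeta^m\theta_m$, and the second sends $\theta_m$ to $\theta_{m+1}$. Each has $p$ distinct eigenvalues, so $c_{E,C}$ is the number of eigenspaces in which the component of $\theta^p$ is $0$.
\end{proof}

Every pair $(E,C)$ over $\CC$ has the form $(\CC^\times/q^\Z,\mu_p)$ for some $\tau$ in the upper half plane, unique modulo $\Gamma_0(p)$. Let $F \colonequals \Theta_0\Theta_1\cdots\Theta_{(p-1)/2}$. By Lemma~\ref{L:Tate}(a), $n_{E,C}$ is the number of factors of $F$ that vanish at $\tau$.

\begin{lemma}\label{L:upper}
We have
\[
 \sum_{(E,C)} \frac{2\,n_{E,C}}{\#\Aut(E,C)} \;\le\; \sum_{(E,C)} \frac{2\ord_\tau F}{\#\Aut(E,C)} \;\le\; \frac{(p-1)(p^2-1)}{48}.
\]
\end{lemma}

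\begin{proof}
The first inequality follows from the preceding paragraph. The lattice $A_{p-1}$ is even, of rank $p-1$ and level $p$. By the transformation law for theta series \cite[\S3.1]{Ebeling}, an element of $\Gamma_0(p)$ with upper left entry $a$, acting in weight $(p-1)/2$, sends $\Theta_m$ to a root of unity times $\Theta_{am}$. So $F$ is a modular form of weight $(p^2-1)/4$ on $\Gamma_0(p)$ with a character of finite order. By the valence formula, the weighted number of its zeros, including those at cusps, is $(p+1)(p^2-1)/48$. Its order at $\infty$ is $\sum_{m=0}^{(p-1)/2} m(p-m)/2p=(p^2-1)/24$. Subtracting gives the second inequality.
\end{proof}

\section{Supersingular circles}\label{S:circles}

We will construct exceptional pairs by starting from $(E',C')$. Fix a supersingular elliptic curve $E_0$ over $\Fbar_p$. Its universal deformation is defined over a power series ring $\RR$ in one variable over $W$. Write it as
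\[
 y^2=f(x)=x^3+Ax+B, \qquad A,B \in \RR.
\]
Let $dz=dx/2y$, and let $\partial=d/dz$ be the dual invariant derivation.

Starting from the coordinate $t_0=-x/y$ on the formal group, define a new coordinate $t=(p-1)^{-1}\sum_{\zeta \in \mu_{p-1}}\zeta^{-1}[\zeta](t_0)$. Then $[\zeta](t)=\zeta t$ for $\zeta \in \mu_{p-1}$. Therefore
\begin{equation}\label{E:coordinate}
 dz/dt \in 1+t^{p-1}\RR[[t^{p-1}]], \qquad [p](t) \in t\,\RR[[t^{p-1}]], \qquad x \in t^{-2}\RR[[t^2]].
\end{equation}
Let $H$ and $H^*$ be the coefficients of $t^{p-1}$ in $dz/dt$ and $x\,dz/dt$, respectively. The next lemma collects some classical facts about them.

\begin{lemma}\label{L:Hasse}
\hfill
\begin{enumerate}[\upshape (a)]
\item The element $H$ lifts the Hasse invariant, and $\RR=W[[H]]$.
\item The element $H^*$ is a unit.
\item If $j(E_0)=0$, then $p \equiv 2 \pmod 3$ and $6BH \equiv AH^* \pmod{(p,A^2)}$.
\end{enumerate}
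\end{lemma}

\begin{proof}
Let $e=(p-1)/2$. Computing the Cartier operator on $dz$ and $x\,dz$ in each of the variables $t$ and $x$ shows that $H$ and $H^*$ are congruent modulo $p$ to the coefficients of $x^{p-1}$ and $x^{p-2}$ in $f^e$.
\begin{enumerate}[\upshape (a)]
\item The first of these coefficients is the Hasse invariant, which has simple zeros by Igusa's theorem \cite[12.4.3]{KM}.
\item Suppose not. Then over $\Fbar_p$ we have $f^e=F_0+x^pF_1$ with $\deg F_0 \le p-3$ and $\deg F_1=e-1$. The operator $g \mapsto fg'-ef'g$ kills $f^e$, commutes with multiplication by $x^p$, and raises degrees by at most $2$. So it kills $F_1$. Then the order of $F_1$ at a root of $f$ is congruent to $e$ modulo $p$, contradicting $\deg F_1<e$.
\item The curve with $j=0$ is supersingular only if $p \equiv 2 \pmod 3$. Let $i=(p-2)/3$. From $f^e \equiv (x^3+B)^e+eAx(x^3+B)^{e-1} \pmod{A^2}$ we get
\[
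 H \equiv (e-i)\tbinom{e}{i}AB^{e-i-1} \pmod{(p,A^2)}, \qquad H^* \equiv \tbinom{e}{i}B^{e-i} \pmod{(p,A)}.
\]
Finally, $6(e-i)=p+1$.\qedhere
\end{enumerate}
\end{proof}

Let $\UU$ be the circle $\{w \in \CC_p : v(w)=1/(p+1)\}$.

\begin{lemma}\label{L:circle}
For each $w \in \UU$, there is a unique value of $H$ in $\mm$ for which $[p](w)=0$. It is a rigid analytic function of $w$, and $Hw^{p-1}/p \equiv -1 \pmod{\mm}$.
\end{lemma}

\begin{proof}
The identity $z([p](t))=pz(t)$ shows that the coefficient of $t^p$ in $[p](t)$ is $(1-p^{p-1})H$. Modulo $p$, the series $[p](t)$ involves only powers of $t^p$. With \eqref{E:coordinate}, this gives $[p](t)=pt+Ht^p+pt^pg_1+t^{p^2}g_2$ for some $g_1,g_2 \in W[[H,t]]$. So the equation to be solved is
\[
 H=-pw^{1-p}-p\,g_1(H,w)-w^{p^2-p}g_2(H,w).
\]
The right side has valuation $2/(p+1)$, and as a function of $H$ it has Lipschitz constant at most $|p|$. Iteration converges uniformly on $\UU$ to the unique solution.
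\end{proof}

Thus each $w \in \UU$ gives a lift $E'$ of $E_0$ to $R$ and a point $Q_w$ of order $p$ with $t(Q_w)=w$. Let $C'$ be the group generated by $Q_w$; its nonzero points have coordinates $\zeta w$ for $\zeta \in \mu_{p-1}$. Let $E=E'/C'$ and $C=E'[p]/C'$, so that $(E,C)$ and $(E',C')$ are related as in Section~\ref{S:characters}. We say that $(E,C)$ \defi{lies on the circle of $E_0$}.

\begin{lemma}\label{L:on circle}
With this notation, the following hold.
\begin{enumerate}[\upshape (a)]
\item We have $\nu(E)=(p-1)/(p+1)$, and $C$ is the canonical subgroup of $E$.
\item If $j(E_0)=0$, then $v(j(E))=3(p-1)/(p+1)$.
\item We have $\Aut E=\Aut E'=\{\pm1\}$, and the isomorphism class of $(E',Q_w)$ arises from exactly $\#\Aut E_0$ points of $\UU$.
\end{enumerate}
\end{lemma}

\begin{proof}
\hfill
\begin{enumerate}[\upshape (a)]
\item By Lemma~\ref{L:circle}, $\nu(E')=2/(p+1)$, so $C'$ is the canonical subgroup of $E'$. Apply the theorem of Katz and Lubin.
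\item The reduction of $E$ is $E_0^{(p)}$, which also has $j$-invariant $0$. By Lemma~\ref{L:Hasse}(c), the coefficient $A$ of $E$ has valuation $\nu(E)$.
\item The curves with $j \in \{0,1728\}$ have smooth models over $\Z_p$, so for them $\nu \in \{0,1\}$. This proves the first claim. The points of $\UU$ giving one isomorphism class form an orbit of $\Aut E_0$, which acts by changing the identification of the special fiber with $E_0$. The stabilizer is $\Aut(E',Q_w)$, which is trivial.\qedhere
\end{enumerate}
\end{proof}

\section{Expansions of the eigenfunctions}\label{S:expansions}

Fix $w \in \UU$, and specialize $A$, $B$, $H$, $H^*$ to elements of $R$ accordingly. Let $Z=t^{-1}+\cdots$ be the odd Laurent series with $\partial Z=-x$. It converges for $0<|t|<1$.

\begin{lemma}\label{L:log derivative}
For nonzero $Q \in C'$, we have $(\partial h_Q/h_Q)(P)=Z(P+Q)-Z(P)$ as meromorphic functions of $P$ in the formal group of $E'$.
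\end{lemma}

\begin{proof}
The function $h_Q^p$ descends to a function on $E'$ with divisor $p(-Q)-p(O)$, and the product of its translates by $C'$ is constant. Hence $g=\partial h_Q/h_Q$ is a function on $E'$ whose translates by $C'$ sum to $0$. Its only poles are simple poles at $-Q$ and $O$, with residues $1$ and $-1$. Therefore $\partial g(P)-x(P)+x(P+Q)$ has no poles, so it is constant. Summing over translates by $C'$ shows that the constant is $0$. It follows that $g(P)-Z(P+Q)+Z(P)$ is constant, and summing again shows that this constant is $0$ too.
\end{proof}

Define
\[
 \kappa \colonequals -H^*w^{p-1}/p, \qquad \lambda \colonequals \sqrt{\kappa}, \qquad Y \colonequals \kappa w^2, \qquad d \colonequals \min(8,p-1).
\]
Then $\lambda w$ and $Y$ are units. Since $H^*$ has a square root in $\RR$, we may choose $\lambda$ to be analytic in $w$. Let
\[
 \alpha \colonequals \frac{A}{60\kappa^2}, \qquad \beta \colonequals \frac{B}{210\kappa^3}, \qquad S(X) \colonequals X+\alpha X^5+\beta X^7,
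\]
except that we set $\alpha=\beta=0$ if $p=5$, and $\beta=0$ if $p=7$. Thus $S$ is a rescaled truncation of the Weierstrass $\sigma$-function. We have $\alpha \in w^4R$ and $\beta \in w^6R$, so $\alpha^2$, $\alpha\beta$, $\beta^2$, and $p$ all lie in $w^dR$.

Let $\xi=\lambda z$. The map $Q \mapsto u=\lambda t(Q)$ is a bijection from $C'$ to $\Omega \colonequals \{0\} \cup \lambda w\mu_{p-1}$. Define power series in $\xi$ by
\[
 k_0 \colonequals S(\xi), \qquad k_u \colonequals \lambda^{-1}S(u)S(\xi)h_Q \quad\textup{for $u \ne 0$}.
\]

\begin{lemma}\label{L:expansion}
For $u \in \Omega$, the coefficients of $1,\xi,\ldots,\xi^{p-2}$ in $k_u$ lie in $R$, and are congruent modulo $w^d$ to those in $S(\xi+u)e^{u\xi}$. For fixed $u/(\lambda w)$, they are analytic functions of $w$.
\end{lemma}

\begin{proof}
We may assume that $u \ne 0$. Let $Z_0(t)$ be the sum of the terms of degree less than $d-1$ in $t^{-1}+\frac{A}{15}t^3+\frac{B}{35}t^5$. Recall that $x=z^{-2}-\frac{A}{5}z^2-\frac{B}{7}z^4+\cdots$. Since $z \equiv t \pmod{t^p}$, it follows from \eqref{E:coordinate} that both $x$ and $x\,dz/dt$ lie in $-Z_0'(t)+t^{d-2}R[[t]]$. By \eqref{E:coordinate} and induction,
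\begin{equation}\label{E:derivatives}
 \partial^iZ \in Z_0^{(i)}(t)+t^{d-1-i}R[[t]] \qquad\textup{for $i \ge 1$}.
\end{equation}
Integrating instead gives $Z=Z_0(t)-\sum_n a_nt^n/n$, where $n$ runs over odd integers $\ge d-1$, and $a_n \in R$, and $a_p=H^*$. At $Q$, the term with $n=p$ contributes $\kappa t(Q)$. Every other $n$ satisfies $n-(p+1)v(n) \ge d-1$. Thus
\begin{equation}\label{E:value}
 Z(Q) \in Z_0(t(Q))+\kappa t(Q)+w^{d-1}R.
\end{equation}
Also, $Z-Z_0(z)$ is congruent modulo $z^{p-2}$ to an element of $z^{d-1}R[z]$.

We have $\lambda^{-1}Z_0(X/\lambda)=X^{-1}+4\alpha X^3+6\beta X^5 \equiv S'(X)/S(X) \pmod{w^d}$. In Lemma~\ref{L:log derivative}, expand $Z(P+Q)$ as $\sum_i \partial^iZ(Q)z^i/i!$, and use \eqref{E:derivatives} and~\eqref{E:value}. Since $|\lambda^{-1}|=|w|$, we obtain
\[
 \frac{d}{d\xi}\log(zh_Q) \equiv \frac{S'(\xi+u)}{S(\xi+u)}+u-\frac{S'(\xi)}{S(\xi)}+\frac1\xi \pmod{w^d}
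\]
in degrees at most $p-3$. Recovering $zh_Q=1+\cdots$ in degrees at most $p-2$ from its logarithmic derivative requires division only by integers less than $p$. So in those degrees its coefficients lie in $R$, and
\[
 zh_Q \equiv \frac{\xi\,S(\xi+u)}{S(\xi)S(u)}\,e^{u\xi} \pmod{w^d}.
\]
Multiply by $S(u)S(\xi)/\xi$ to get the congruence for $k_u$. The coefficients of $k_u$ are analytic because they are polynomials in $A$, $B$, $\lambda^{-1}$, $u$, and the $\partial^iZ(Q)$.
\end{proof}

\section{Solving for the components}\label{S:solving}

Define $T \colon \Omega \to \CC_p$ by $T(0)=b_O$ and $T(u)=\lambda b_Q/S(u)$ for $u=\lambda t(Q) \ne 0$. Then $T$ is even, it vanishes exactly where $b_Q$ does, and
\begin{equation}\label{E:system}
 \sum_{u \in \Omega}T(u)k_u=S(\xi)\,s \equiv 0 \pmod{\xi^p}.
\end{equation}
We now solve these linear equations for $T$ modulo $w^d$.

Define integers $G_r$ by $G_0=1$, $G_1=0$, and $G_{r+1}=-rG_{r-1}$. Let
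\begin{align*}
 \rho(X) &\colonequals -\sum_{i=1}^{(p-1)/2}G_{2i}X^{-i}=X^{-1}-3X^{-2}+15X^{-3}-\cdots,\\
 \rho_0(X) &\colonequals 1-G_{p-1}X^{-(p-1)/2},\\
 \Pi(X) &\colonequals \alpha(X-11)+\beta(X^2-27X+129).
\end{align*}
Comparing coefficients shows that
\begin{equation}\label{E:ODE}
 2X\rho' \equiv (1+X)\rho-1, \qquad 2X\rho_0' \equiv \rho_0-1 \pmod p.
\end{equation}
Hence the zeros of $\rho$ and $\rho_0$ in $\Fbar_p^\times$ are simple. Since $p \nmid G_{p-1}$, there are $(p-3)/2$ and $(p-1)/2$ of them, respectively.

\begin{proposition}\label{P:solution}
We can scale $s$ so that $\sum_{u \in \Omega}T(u)=1$. Then $T$ takes values in $R$, the values $T(0)$ and $T(\lambda w)$ are analytic in $w$, and modulo $w^d$ we have
\[
 T(0) \equiv \rho_0(Y)-\Pi(0), \qquad T(u) \equiv \rho(u^2)-\Pi(u^2) \quad\textup{for $u \ne 0$}.
\]
\end{proposition}

For functions $g_1,g_2$ on $\Omega$, let $\langle g_1,g_2\rangle=\sum_{u \in \Omega}g_1(u)g_2(u)$. Let $\DD=u+d/du$ and $\DD^*=u-d/du$, acting on $R[u]$. Define $T_0 \colon \Omega \to R$ by $T_0(0)=\rho_0(Y)$ and $T_0(u)=\rho(u^2)$ for $u \ne 0$.

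\begin{lemma}\label{L:pairing}
For $g,g_1 \in R[u]$, the following hold modulo $p$.
\begin{enumerate}[\upshape (a)]
\item We have $\langle T_0,1\rangle \equiv 1$, and $\langle T_0,\DD g\rangle \equiv 0$ if $\deg g \le p-1$.
\item We have $\langle T_0,\DD^2g\rangle \equiv \langle 1,g\rangle$ if $\deg g \le 2p-4$.
\item We have $\langle g_1,\DD g\rangle \equiv \langle \DD^*g_1,g\rangle$ if $\deg(g_1g) \le 2p-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=Y^{(p-1)/2}$, so that $u^{p-1}=V$ for all nonzero $u \in \Omega$. For $0 \le r \le 2p-3$, the sum $\langle 1,u^r\rangle$ is congruent to $-V$ if $r=p-1$, and to $0$ otherwise. Under the hypothesis of~(c), this gives $\langle 1,(g_1g)'\rangle \equiv 0$, which is~(c).

Summing over $\mu_{p-1}$ in the same way gives
\[
 \langle T_0,u^r\rangle \equiv \begin{cases} G_r, & \textup{if $0 \le r \le p-1$;}\\ VG_{r-p+1}, & \textup{if $p \le r \le 2p-2$.}\end{cases}
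\]
Since $\DD u^r=u^{r+1}+ru^{r-1}$, the recurrence for $G_r$ yields
\[
 \langle T_0,\DD u^r\rangle \equiv \begin{cases} 0, & \textup{if $0 \le r \le p-1$;}\\ -VG_{r-p}, & \textup{if $p \le r \le 2p-3$.}\end{cases}
\]
This proves~(a). Applying the recurrence again shows that for $0 \le r \le 2p-4$, the sum $\langle T_0,\DD^2u^r\rangle$ is congruent to $-V$ if $r=p-1$, and to $0$ otherwise. This proves~(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:solution}]
Consider the following $(p+1)/2$ linear equations in an unknown even function $T$ on $\Omega$: the sum $\langle T,1\rangle$ is $1$, and the coefficients of $\xi,\xi^3,\ldots,\xi^{p-2}$ in $\sum T(u)k_u$ are $0$. The $(p+1)/2$ values of $u^2$ are distinct modulo $\mm$, so the moments $M_r=\langle T,u^r\rangle$ for $r=0,2,\ldots,p-1$ are coordinates on the $R$-module of even functions $\Omega \to R$. By Lemma~\ref{L:expansion}, the equations reduce modulo $\mm$ to
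\[
 M_0=1, \qquad M_{r+1}+rM_{r-1}=0 \quad\textup{for $r=1,3,\ldots,p-2$}.
\]
So the determinant of the system is a unit. There is therefore a unique solution; it has values in $R$, it is analytic in $w$, and it is congruent to any solution modulo $w^d$. By \eqref{E:system}, the function $T$ attached to $s$ is a nonzero multiple of this solution.

It remains to check that $T_0-\Pi(u^2)$ is a solution modulo $w^d$. It satisfies the first equation by Lemma~\ref{L:pairing}(a), since $\Pi(u^2)$ has degree less than $p-1$ in $u$. For the others, define the Hermite polynomials by $\He_0=1$, $\He_1=X$, and $\He_{n+1}=X\He_n-n\He_{n-1}$. By induction, $(\xi+u)^ne^{u\xi}=\He_n(\DD)e^{u\xi}$. Since
\[
 \He_5=X^5-10X^3+15X, \qquad \He_7=X^7-21X^5+105X^3-105X,
\]
we have $S(\xi+u)e^{u\xi}=(c\DD+\DD^3L(\DD))e^{u\xi}$, where
\[
 c=1+15\alpha-105\beta, \qquad L(X)=\alpha(X^2-10)+\beta(X^4-21X^2+105).
\]
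Thus it suffices to show that whenever $\deg g \le p-2$,
\begin{equation}\label{E:goal}
 \langle T_0,(c\DD+\DD^3L(\DD))g\rangle \equiv \langle \Pi(u^2),(c\DD+\DD^3L(\DD))g\rangle \pmod{w^d}.
\end{equation}
We have $\deg L \le p-3$. So parts (a), (b), and~(c) of Lemma~\ref{L:pairing} show in turn that the left side is congruent to
\[
 \langle T_0,\DD^2L(\DD)\DD g\rangle \equiv \langle 1,L(\DD)\DD g\rangle \equiv \langle L(\DD^*)1,\DD g\rangle .
\]
From $(\DD^*)^21=u^2-1$ and $(\DD^*)^41=u^4-6u^2+3$ we get $L(\DD^*)1=\Pi(u^2)$. The right side of \eqref{E:goal} is also congruent to $\langle \Pi(u^2),\DD g\rangle$, because $\alpha^2,\alpha\beta,\beta^2 \in w^dR$.
\end{proof}

\section{Counting zeros}\label{S:counting}

\begin{proposition}\label{P:count}
\hfill
\begin{enumerate}[\upshape (a)]
\item Every exceptional pair over $\CC_p$ lies on the circle of some $E_0$.
\item There are exactly $(p^2-1)/24$ pairs $(E,C)$ with $b_O=0$, and exactly $(p-3)(p^2-1)/48$ triples $(E,C,\{\pm Q\})$ with $Q \ne O$ and $b_Q=0$.
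\item Each $\Theta_m$ has only simple zeros in the upper half plane.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $w=p^{1/(p+1)}w_1$, so that $\UU$ is the circle $|w_1|=1$ and $Y=-H^*w_1^{p+1}$. The residue of $-H^*$ is a constant $a \in \Fbar_p^\times$. By Proposition~\ref{P:solution}, the analytic functions $T(0)$ and $T(\lambda w)$ reduce to the Laurent polynomials $\rho_0(aw_1^{p+1})$ and $\rho(aw_1^{p+1})$, whose zeros in $\Fbar_p^\times$ are simple. By Hensel's lemma, $b_O=0$ at exactly $(p+1)(p-1)/2$ points of $\UU$, and $b_{Q_w}=0$ at exactly $(p+1)(p-3)/2$ points.

Now let $E_0$ vary. The mass formula \cite[12.4.6]{KM} says that $\sum_{E_0}1/\#\Aut E_0=(p-1)/24$. By Lemma~\ref{L:on circle}(c), multiplying our two counts by $(p-1)/24$ gives the corresponding numbers of isomorphism classes of pairs $(E',Q_w)$. Such a class is the same as a triple $(E,C,\{\pm Q\})$ with $Q \ne O$, and each $(E,C)$ belongs to $(p-1)/2$ triples. So the counts in~(b) are correct if we include only the pairs lying on circles.

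These pairs have automorphism group $\{\pm1\}$. Their contribution to the first sum in Lemma~\ref{L:upper} is therefore
\[
 \frac{p^2-1}{24}+\frac{(p-3)(p^2-1)}{48}=\frac{(p-1)(p^2-1)}{48}.
\]
Hence no other pair contributes, which proves (a) and~(b). Also, $\ord_\tau F=n_{E,C}$ for every $\tau$, which proves~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:location}]
Combine Proposition~\ref{P:count}(a) with Lemma~\ref{L:on circle}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:j}]
Suppose that $(E,C)$ is exceptional. It is defined over $\Qbar$, which we embed in $\CC_p$. By Theorem~\ref{T:location}, $C$ is the canonical subgroup, so it is determined by $E$.

Let $j=j(E)$, and let $K=W[1/p](j)$. Then $E$ has a smooth model $y^2=x^3+Ax+B$ with $A^3=j/6912$ and $B^2=(1728-j)/46656$. At least one of these two numbers is a unit, and every unit of $K$ is a sixth power. So the model is defined over an extension of $K$ of degree at most $3$. The value group of that extension contains $(p-1)/(p+1)$, whose denominator is $(p+1)/2$. Thus $(p+1)/2 \le 3[K:W[1/p]] \le 3[\Q(j):\Q]$.
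\end{proof}

\section{Common zeros}\label{S:common}

\begin{lemma}\label{L:collision}
Suppose that $(E,C)$ lies on the circle of $E_0$ and that $n_{E,C} \ge 2$. Then $p \ge 11$ and $j(E_0)=0$. Moreover, $\rho$ has a zero $a \in \F_p^\times$ such that $6-a$ is either $0$ or a zero of $\rho$.
\end{lemma}

\begin{proof}
After changing the generator of $C'$, we may assume that $T(\lambda w)=0$ and $T(u)=0$, where $u^2=\zeta Y$ for some $\zeta \in \mu_{p-1} \cup \{0\}$ with $\zeta \ne 1$. For $\zeta \ne 0$, let $\rho_\zeta(X)=\rho(\zeta X)$; for $\zeta=0$, the function $\rho_\zeta$ has already been defined. Proposition~\ref{P:solution} gives
\begin{equation}\label{E:two zeros}
 \rho(Y) \equiv \Pi(Y), \qquad \rho_\zeta(Y) \equiv \Pi(\zeta Y) \pmod{w^d}.
\end{equation}
In particular, the residue $a \in \Fbar_p^\times$ of $Y$ is a zero of both $\rho$ and $\rho_\zeta$. For $p=5$ this is impossible, since the only zero of $\rho$ is $3$, and $\rho_0(3) \ne 0$. So $p \ge 7$.

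Lift $a$ to $Y_0 \in W$, and write $Y=Y_0(1+2\delta)$ with $\delta \in \mm$. The numbers $\rho(Y_0)$ and $\rho_\zeta(Y_0)$ lie in $W \cap \mm=pW$. By \eqref{E:ODE} and Taylor expansion at $Y_0$,
\[
 \rho(Y) \equiv -\delta \equiv \rho_\zeta(Y) \pmod{(p,\delta^2)}.
\]
Since $\Pi(Y) \in w^4R$, \eqref{E:two zeros} forces $\delta \in w^4R$. Then $\delta^2 \in w^dR$, so $\Pi(Y) \equiv \Pi(\zeta Y) \pmod{w^d}$. Dividing the difference by the unit $(1-\zeta)Y$ gives
\begin{equation}\label{E:obstruction}
 \alpha+\beta\bigl((1+\zeta)Y-27\bigr) \equiv 0 \pmod{w^d}.
\end{equation}
Since $d \ge 6$, this implies that $\alpha \in w^6R$, so $A$ is not a unit. Thus $j(E_0)=0$, and hence $p \ge 11$ and $d=8$.

Now $B$ is a unit, so $\beta$ is a unit times $w^6$. By Lemma~\ref{L:circle}, $\kappa H \equiv H^* \pmod{\mm}$ and $0<v(H)<1$. Lemma~\ref{L:Hasse}(c) then gives $\kappa A \equiv 6B \pmod{\mm}$, so
\[
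 \frac{\alpha}{\beta}=\frac{7\kappa A}{2B} \equiv 21 \pmod{\mm}.
\]
Dividing \eqref{E:obstruction} by $\beta$ yields $(1+\zeta)a=6$ in $\Fbar_p$. Therefore $a \in \F_p^\times$, and $6-a=\zeta a$ is either $0$ or a zero of $\rho$.
\end{proof}

\begin{lemma}\label{L:small primes}
If $p<47$, then $n_{E,C} \le 1$ for all $(E,C)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:count}(a) and Lemma~\ref{L:collision}, we need consider only primes $p \ge 11$ with $p \equiv 2 \pmod 3$. Let $n=(p-3)/2$, and let $P_n(X)=n!\sum_{i=0}^nX^i/i!$. Comparing the leading coefficients and the ratios of consecutive coefficients shows that
\[
 X^{n+1}\rho(X) \equiv 2^nP_n(X/2) \pmod p.
\]
The values of $P_n$ on $\F_p^\times$ are as follows.
\[
\begin{array}{c|l}
 p & P_n(1),\,P_n(2),\,\ldots,\,P_n(p-1) \bmod p\\ \hline
 11 & 10,3,8,10,7,10,10,0,8,9\\
 17 & 15,4,15,1,13,9,9,9,2,12,13,13,5,14,10,1\\
 23 & 22,14,8,13,5,14,11,17,21,10,11,16,4,21,3,14,1,19,19,10,7,18\\
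 29 & 27,6,26,8,13,12,28,27,7,9,10,15,22,14,\\
    & \quad 18,6,7,8,28,9,19,11,24,15,12,13,15,21\\
 41 & 17,12,32,36,2,20,27,26,36,33,20,25,3,15,30,40,33,16,25,28,\\
    & \quad 29,28,24,5,29,34,23,23,23,26,6,33,24,37,6,3,26,25,13,27
\end{array}
\]
So $\rho$ has no zero in $\F_p^\times$ unless $p=11$. For $p=11$, its only zero there is $a=2 \cdot 8=5$, and $6-a=1$ is neither $0$ nor a zero of $\rho$.
\end{proof}

\section{The product formula}\label{S:product}

In this section we first show that exceptional pairs stay away from the cusp $0$ of $X_0(p)$.

\begin{lemma}\label{L:cusp}
Let $E=K^\times/q^\Z$ be as in Lemma~\ref{L:Tate}, and let $C \ne \mu_p$. Then $c_{E,C}=0$ in each of the following cases:
\begin{enumerate}[\upshape (a)]
\item $K=\CC_\ell$;
\item $K=\CC$, $p \ge 47$, and $|q| \le 1/(14p^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $q^{1/2p}$ so that $q^{1/p}$ generates $C$. By Lemma~\ref{L:Tate}(b), it suffices to show that $|\sum_m\zeta^m\Theta_m-1|<1$ for all $\zeta \in \mu_p$. In case~(a) this holds because the sum is a power series in $q^{1/2p}$ with coefficients in $\Z[\zeta]$ and constant term $1$.

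In case~(b), let $\epsilon=0.27/p$, so that $|q|^{1/2} \le \epsilon$. The exponents in \eqref{E:Theta} are nonnegative, so we can bound each term by replacing $q^{1/2}$ by $\epsilon$. Since $\epsilon^{n^2} \le \epsilon^{|n|}/|n|!$, the series $\sum_n\epsilon^{n^2}X^n$ is bounded coefficientwise by $\exp(\epsilon(X+X^{-1}))$. So for $m \ge 0$, the coefficient of $X^m$ in its $p$th power is at most
\[
 \sum_{i \ge 0}\frac{0.27^{m+2i}}{i!\,(m+i)!} \le e^{0.0729}\,\frac{0.27^m}{m!} < 1.076\,\frac{0.27^m}{m!}.
\]
Let $\gamma=\epsilon^{-1/p}$; since $p \ge 47$, we have $\gamma<1.117$. We obtain
\[
 |\Theta_0-1| \le 0.076, \qquad |\Theta_{\pm m}| \le 1.076\,B_m, \quad\textup{where } B_m \colonequals (0.27\gamma^m)^m/m!.
\]
Here $B_1<0.302$ and $B_2<0.057$. For $m \ge 3$ we have $m! \ge 4(m/e)^m$, so $B_m \le \frac14(0.27e\gamma^m/m)^m$. The function $0.27e\gamma^m/m$ of the real variable $m>0$ is convex. It is less than $0.35$ at $m=3$, and it equals $2e\sqrt{\epsilon}<0.42$ at $m=p/2$. Hence $\sum_{3 \le m<p/2}B_m \le \frac14\sum_{m \ge 3}0.42^m<0.032$. Altogether,
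\[
 \Bigl|\sum_{|m|<p/2}\zeta^m\Theta_m-1\Bigr| \le 0.076+2(1.076)(0.302+0.057+0.032)<1.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:large primes}
If $p \ge 47$, then $n_{E,C} \le 1$ for all $(E,C)$.
\end{lemma}

\begin{proof}
Suppose that $(E,C)$ is a pair over $\Qbar$ with $n_{E,C} \ge 2$, and let $j=j(E)$. For \emph{every} embedding $\Qbar \to \CC_p$, Proposition~\ref{P:count}(a) and Lemmas \ref{L:collision} and~\ref{L:on circle}(b) give
\begin{equation}\label{E:small j}
 v(j)=3(p-1)/(p+1).
\end{equation}
Choose a nonzero invariant differential $\omega$ on $E'$, and let $\Lambda=\Delta(E',\omega)/\Delta(E,\phi^*\omega)$ be the ratio of discriminants; it is independent of $\omega$. If $E=K^\times/q^\Z$, then
\begin{equation}\label{E:Lambda}
 \Lambda=\begin{cases} p^{12}\Delta(q^p)/\Delta(q), & \textup{if $C=\mu_p$;}\\ \Delta(q^{1/p})/\Delta(q), & \textup{if $C$ is generated by $q^{1/p}$,}\end{cases}
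\end{equation}
where $\Delta(q)=q\prod_{n \ge 1}(1-q^n)^{24}$. We will show that the nonzero number
\[
 J \colonequals j^{p-1}\Lambda/p^{3p-9}
\]
is an algebraic integer all of whose conjugates have absolute value less than $1$. This contradicts the product formula.

At a finite place where $j$ is integral, $\phi$ extends to the smooth models, so $\Lambda$ is integral. At places above $p$, \eqref{E:small j} gives in addition $v(j^{p-1})=3p-9+12/(p+1)$. At a finite place where $j$ is not integral, the residue characteristic is not $p$, and $E$ is a Tate curve. Then $C=\mu_p$ by Lemma~\ref{L:cusp}(a), so $|\Lambda|=|q|^{p-1}=|j|^{1-p}$. Thus $J$ is an algebraic integer.

Now embed $\Qbar$ in $\CC$. Write $E=\CC^\times/q^\Z$ with $\tau$ in the standard fundamental domain of $\operatorname{SL}_2(\Z)$. On this domain, $\im\tau \ge \sqrt3/2$ and $|q|<0.00434$, and
\[
 |j| \le |q|^{-1}+2079, \qquad 0.89|q| \le |\Delta(q)| \le 1.12|q|.
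\]
The first estimate is \cite[Lemma~1]{BMZ}. The second follows from the product expansion, for every $|q|<0.00434$. Since $(\im\tau)^6|\Delta|$ is invariant under $\operatorname{SL}_2(\Z)$, it is at most $1.12\max_{y>0}y^6e^{-2\pi y}<0.0022$ on the whole upper half plane.

If $C=\mu_p$, then $|j| \le 11/|q|$ and $|\Lambda| \le 2p^{12}|q|^{p-1}$, so $|J| \le 2 \cdot 11^{p-1}p^{21-3p}<1$.

If $C \ne \mu_p$, then $|q|>1/(14p^2)$ by Lemma~\ref{L:cusp}(b). So $|j| \le 14p^2+2079 \le 15p^2$. The parameter $q^{1/p}$ comes from a point with imaginary part at least $\sqrt3/(2p)$, so \eqref{E:Lambda} gives
\[
 |\Lambda| \le 0.0022\left(\frac{2p}{\sqrt3}\right)^6\frac{14p^2}{0.89}<\frac{p^8}{10}.
\]
Thus
\[
 \log|J|<(p-1)\log15-(p-15)\log p-\log10.
\]
The right side is less than $-0.9$ at $p=47$, and is decreasing for $p \ge 47$. So $|J|<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
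By Lemmas \ref{L:small primes} and~\ref{L:large primes}, $n_{E,C} \le 1$ for every pair. So the set $\{Q : b_Q=0\}$ is empty, or is $\{O\}$, or is $\{Q,-Q\}$ for some $Q \ne O$. Accordingly, $c_{E,C}$ is $0$, $1$, or $2$. Proposition~\ref{P:count}(b) counts the pairs of the last two kinds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:theta}]
The zeros are simple by Proposition~\ref{P:count}(c). The number of these functions that vanish at a given $\tau$ is $n_{E,C} \le 1$.
\end{proof}

\section{Examples}\label{S:examples}

\begin{example}
Let $p=5$. The exceptional $j$-invariants are $1600$ and $-25/2$ \cite[\S10]{BJPSW}. Both have $5$-adic valuation $2$, as Lemma~\ref{L:on circle}(b) requires. By Corollary~\ref{C:j}, these are the only rational numbers that are exceptional $j$-invariants for any prime $p \ge 5$.
\end{example}

\begin{example}
Let $p=7$. By \cite[\S10]{BJPSW}, the $j$-invariants of the pairs with $c_{E,C}=1$ are the zeros of
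\[
 j^2-1104j-288000=(j-1728)^2+48 \cdot 7^2\,(j-1728)+2304 \cdot 7^3.
\]
So $v(j-1728)=3/2$. Since $j-1728$ is a unit times $B^2$ and the Hasse invariant is $3B$, we get $\nu(E)=3/4$, in agreement with Theorem~\ref{T:location}.
\end{example}

\begin{example}
Let $p=11$, the smallest prime for which the conjecture was not checked in \cite{BJPSW}. There are $5$ pairs with $c_{E,C}=1$ and $20$ with $c_{E,C}=2$, and their $25$ $j$-invariants are distinct. Here $\rho(5)=\rho_0(5)=0$ in $\F_{11}$. So on each circle, some residue disks contain both a zero of $b_O$ and a zero of $b_{Q_w}$. The first order approximation cannot separate these zeros, and the correction $\Pi$ in Proposition~\ref{P:solution} is needed.
\end{example}

\end{document}
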